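\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Pb}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\title[Brownian motions on metric graphs as time changes]{Brownian motions on metric graphs\\ as multi-parameter time changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Brownian motion on a metric graph with countably many edges is a multi-parameter time change of independent one-dimensional Brownian motions, one for each edge, and Poisson measures, one for each vertex. The time change is the pathwise unique solution of a system of equations, and the processes are in one-to-one correspondence with Feller--Wentzell boundary data. Nothing is assumed about degrees, edge lengths or cycles. This extends a representation obtained by Bobrowski and Pilipenko for star graphs with finitely many rays under a non-degeneracy assumption. On an arbitrary countable star the solution is explicit.
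\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundary conditions on graphs}
Feller \cite{Fe} and Wentzell \cite{We} found that a Brownian particle on a half-line can do four things at the origin: linger, be reflected, be killed, and jump. At a vertex $v$ of a metric graph these possibilities are expressed by the condition
\begin{equation}\label{fw}
\tfrac{\alpha}2 f''(v)-\sum_{e}\beta_e\,\partial_ef(v)+\gamma f(v)=\int[f(y)-f(v)]\,m(\mathrm dy),
\end{equation}
where $\partial_e$ is the derivative along an edge $e$ issuing from $v$. For finite graphs, the processes with $m=0$ were classified and constructed by Kostrykin, Potthoff and Schrader \cite{KPS}. Werner \cite{W0,W1,W2} allowed jumps, again on finite graphs. He showed that \eqref{fw} is necessary, and realized all admissible data by killing, reviving and pasting together processes on stars.

\subsection{Construction by time change}
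It\^o and McKean \cite{IM} built the process on the half-line from one Brownian motion and one subordinator. Bayraktar, Zhang and Zhang \cite{BZZ}, using ideas from the theory of multi-armed bandits \cite{Ma,BBKM}, built Walsh's diffusion by giving each ray its own reflected process and its own clock. They also discuss a passage to more general graphs.

Bobrowski and Pilipenko \cite{BP} combined the two constructions. Consider a star with finitely many rays, and assume that
\begin{equation}\label{nd}
\text{every ray with $\beta_i=0$ has infinite measure $m$.}
\end{equation}
Let $B_i$ be independent Brownian motions, let $M_i$ be the running maximum of $-B_i$, and let $U_i$ be independent subordinators with drift $\beta_i$ and L\'evy measure $m$ restricted to the $i$th ray. By \cite[Theorems 6.1 and 8.1]{BP}, there are unique clocks $T_i$ such that
\begin{equation}\label{bp1}
\textstyle\sum_iT_i(t)=t\quad\text{and}\quad U_i^{-1}\circ M_i\circ T_i\ \text{ is the same for all $i$},
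\end{equation}
and the process with $\alpha=\gamma=0$ has the coordinates
\begin{equation}\label{bp2}
X_i=(B_i+U_i\circ U_i^{-1}\circ M_i)\circ T_i .
\end{equation}
The parameters $\alpha$ and $\gamma$ are then introduced by slowing down and killing. This representation also appears in limit theorems for perturbed random walks \cite{Pi}. When \eqref{nd} fails, some $U_i$ is a step function and \eqref{bp1} cannot be used. For that case \cite[Section 8.5]{BP} sketches a description by concatenation.

\subsection{The goal of the paper}
We remove all three restrictions: assumption \eqref{nd}, the finite number of edges, and the shape of the graph. For an arbitrary countable metric graph we prove the following (Theorem \ref{main}).
\begin{itemize}
\item[1.] For all admissible boundary data, a system of time-change equations, driven by one Brownian motion per edge and one Poisson measure per vertex, has exactly one maximal solution. Uniqueness is pathwise, and competing solutions need not be adapted.
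\item[2.] The solution is a strong Markov process with the prescribed behavior at the vertices.
\item[3.] Every Brownian motion on the graph arises in this way, from data that are unique up to a factor at each vertex.
\end{itemize}
On a star we solve the system explicitly (Theorem \ref{star}). The equalities in \eqref{bp1} become inequalities, and one formula covers all data. We also characterize the resolvent (Theorem \ref{res}). For finite graphs this gives the complete description of the generator's domain that was left open in \cite[Section 1]{W1}.

Regularity of paths is understood in a topology that keeps the vertices apart. It is the usual one whenever the edges at each vertex have lengths bounded away from zero, in particular on locally finite graphs. On every other graph, uniqueness fails if the length metric is used instead (Proposition \ref{sharp}).

\subsection{Organization of the paper}
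Section \ref{s:pre} contains definitions. In Section \ref{s:an} we read the boundary data off a given process and show that they determine it. The equations and the main theorem are stated in Section \ref{s:eq}. Stars are treated in Section \ref{s:star}, and general graphs in Section \ref{s:gen}. Section \ref{s:len} is about the length metric, and Section \ref{s:syn} is a summary. The proofs use only textbook facts about Brownian motion, Poisson measures and subordinators.

\section{Preliminaries}\label{s:pre}

\subsection{Metric graphs}
A \emph{metric graph} $G$ consists of a set $V$ of vertices and a set $E$ of edges, both at most countable. An edge $e$ is a copy of the open interval $(0,l_e)$, where $0<l_e\le\infty$. Its end $0$ is glued to a vertex $e^-$. If $l_e<\infty$, its end $l_e$ is glued to a vertex $e^+\ne e^-$; a loop is accommodated by declaring its midpoint a vertex. We write $e\sim v$ if $v$ is an end of $e$.

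Put $a_e=1\wedge l_e$, and let $d$ be the shortest-path distance obtained after stretching each edge by the factor $1/a_e$. Only edges shorter than $1$ are affected, and distinct vertices are at distance at least $1$. The stretching serves only to define the topology and an integrability condition. Brownian motions and derivatives always refer to the original coordinate. If $\inf_{e\sim v}l_e>0$ for each $v$, then $d$ is locally comparable with the unstretched \emph{length metric} $d_0$.

We adjoin an isolated point $\dagger$, at infinite distance from $G$, and write $G^\dagger=G\cup\{\dagger\}$. Functions on $G$ are extended by $0$ at $\dagger$. Define open sets
\[
O(x)=e\ \text{ for }x\in e,\qquad O(v)=\{y\colon d(v,y)<\tfrac12\}\ \text{ for }v\in V,\qquad O(\dagger)=\{\dagger\}.
\]
Thus $O(v)$ is a star whose arms have true lengths $a_e/2$, $e\sim v$. A right-continuous path $X$ that is absorbed at $\dagger$ is cut into \emph{stages} by the times
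\[
\rho_0=0,\qquad \rho_{n+1}=\inf\{t\ge\rho_n\colon X(t)\notin O(X(\rho_n))\}.
\]

\begin{lemma}\label{stages}
Suppose that each stage which starts in an edge ends at a vertex. If $\rho=\sup_n\rho_n$ is finite, then $X$ has no left limit at $\rho$.
\end{lemma}
\begin{proof}
Of any two consecutive stages at least one starts at a vertex, and it ends at distance at least $\frac12$ from that vertex. So $(X(\rho_n))$ is not a Cauchy sequence.
\end{proof}

\subsection{Brownian motions and boundary data}
Let $\mathcal D$ be the set of right-continuous paths in $G^\dagger$ that stay at $\dagger$ from the time $\zeta=\inf\{t\colon X(t)=\dagger\}$ on, and have left limits in $G$ on $(0,\zeta)$. A \emph{Brownian motion on $G$} is a Borel family $(\Pb_x)_{x\in G^\dagger}$ of probability measures on $\mathcal D$, with $\Pb_x(X(0)=x)=1$, such that
\begin{itemize}
\item[(a)] $X$ is strong Markov for the usual augmentation of its filtration;
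\item[(b)] for $x\in e$, the process stopped at $\rho_1$ is a standard Brownian motion on $e$ stopped at the ends of $e$.
\end{itemize}
By Lemma \ref{stages}, $\sup_n\rho_n\ge\zeta$ a.s. We speak of \emph{explosion} if $\sup_n\rho_n<\infty$.

\emph{Boundary data} at $v$ consist of numbers $\alpha_v\ge0$ and $\beta_{v,e}\ge0$, $e\sim v$, and a measure $m_v$ on $G^\dagger\setminus\{v\}$. They are \emph{admissible} if
\begin{gather}
\sum_{e\sim v}\frac{\beta_{v,e}}{a_e}+\int 1\wedge d(v,y)\,m_v(\mathrm dy)<\infty,\label{A1}\\
\alpha_v+\sum_{e\sim v}\beta_{v,e}>0\quad\text{or}\quad m_v\text{ is infinite}.\label{A2}
\end{gather}
Let $C_b^2(G)$ be the space of $f\in C_b(G)$ that are $C^2$ in the edges and for which $\Delta f=\frac12f''$ extends to a member of $C_b(G)$. The boundary condition at $v$ reads
\begin{equation}\label{bc}
\alpha_v\Delta f(v)=\sum_{e\sim v}\beta_{v,e}\,\partial_ef(v)+\int[f(y)-f(v)]\,m_v(\mathrm dy).
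\end{equation}
This is \eqref{fw} with $\gamma=m_v(\{\dagger\})$.

\subsection{Subordinators}\label{s:sub}
We use the following facts; see \cite{Be,RY}. Let $B$ be a standard Brownian motion started at $0$, and put $M(s)=\max_{[0,s]}(-B)$ and $\tau(c)=\inf\{s\colon M(s)>c\}$. Then $\tau$ is a strictly increasing subordinator with Laplace exponent $\sqrt{2\lam}$, and $\tau(c-)$ is the first time $B$ hits $-c$. Almost surely, for all $c$, we have $B(\tau(c))=-c$ and $B>-c$ on $(\tau(c-),\tau(c))$.

A composition of independent subordinators is a subordinator, and the exponents compose. A subordinator is strictly increasing if its exponent is unbounded, and is a step function otherwise. It is the sum of its jumps if the exponent is $o(\lam)$. It has no fixed times of discontinuity, so a.s.\ it is continuous at all points of an independent countable set.

\section{Boundary data of a Brownian motion: the analytic part}\label{s:an}

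In this section $X$ is an arbitrary Brownian motion on $G$.

\subsection{Exit from small balls}
Fix $v\in V$, drop the index $v$, and write $|y|=d(v,y)$. For $0<\eps\le\frac12$, let $H_\eps=\inf\{t\colon|X(t)|\ge\eps\}$, and let $y_{e,\eps}$ be the point of $e\sim v$ with $|y_{e,\eps}|=\eps$. Given admissible data at $v$, define the finite measures
\begin{equation}\label{nu}
\nu_\eps=m|_{\{|y|>\eps\}}+\frac1\eps\sum_{e\sim v}\Big(\frac{\beta_e}{a_e}+\int_{e\cap\{|y|\le\eps\}}|y|\,m(\mathrm dy)\Big)\delta_{y_{e,\eps}}.
\end{equation}
We say that \emph{$X$ has these data at $v$} in two cases. The first is that $\beta=0$, $m=0$ and $v$ is a trap. The second is that $v$ is not a trap and, for each $\eps\in(0,\frac12)$, there is $q_\eps\in(0,\infty)$ such that
\begin{equation}\label{data}
\Pb_v(X(H_\eps)\in\cdot\,)=q_\eps\nu_\eps,\qquad \E_v\int_0^{H_\eps}\one_{\{X(t)=v\}}\ud t=q_\eps\alpha .
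\end{equation}

Obtaining boundary conditions from exit distributions is a classical idea \cite{IM,Kn,W1}. It is usually carried out with subsequential limits, which could lose mass among infinitely many edges. We use instead an exact relation between the exit laws of different balls.

\begin{proposition}\label{exit}
The process $X$ has admissible data at $v$, and they are unique up to a positive factor. If $v$ is not a trap, then $\sup_{y\in O(v)}\E_yH_{1/2}<\infty$ and
\begin{equation}\label{off}
\lim_{\eps\to0}q_\eps^{-1}\,\E_v\int_0^{H_\eps}\one_{\{X(t)\ne v\}}\ud t=0 .
\end{equation}
\end{proposition}

\begin{proof}
The case of a trap is clear, so assume that $v$ is not one. Let $H_0$ be the hitting time of $v$.

\textbf{Step 1. The mean exit time.} We have $\Pb_v(X(t)\ne v)>0$ for some $t$, and from any point of $O(v)\setminus\{v\}$ the process can leave $O(v)$ before $H_0$. Hence $\Pb_v(H_{1/2}\le t_0)>0$ for some $t_0$. Since $\E_y(H_0\wedge H_{1/2})\le\frac1{16}$ on $O(v)$, the probabilities $\Pb_y(H_{1/2}\le t_0+1)$ are bounded away from $0$. The Markov property gives the bound on $\E_yH_{1/2}$.

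\textbf{Step 2. Two balls.} Let $\mu_\eps$ be the $\Pb_v$-law of $X(H_\eps)$, and put $I_\eps(g)=\E_v\int_0^{H_\eps}g(X(t))\ud t$ for bounded Borel $g$. Started at $y\in e$ with $|y|<\eps$, the process reaches $y_{e,\eps}$ before $v$ with probability $|y|/\eps$. Accordingly, let $K_\eps$ be the operation on measures that leaves the mass on $\{|y|\ge\eps\}$ in place, and replaces a unit mass at such a point $y$ by the mass $|y|/\eps$ at $y_{e,\eps}$.

Let $0<\delta<\eps<\frac12$ and $p=\int1\wedge(|y|/\eps)\,\mu_\delta(\mathrm dy)>0$. The strong Markov property, used at $H_\delta$ and at the next return to $v$, gives
\begin{align*}
\mu_\eps&=K_\eps\mu_\delta+(1-p)\mu_\eps,\\
I_\eps(g)&=I_\delta(g)+\int_{|y|<\eps}\E_y\Big[\int_0^{H_0\wedge H_\eps}g(X(t))\ud t\Big]\mu_\delta(\mathrm dy)+(1-p)I_\eps(g).
\end{align*}
Put $h(y)=1\wedge2|y|$ and $c_\eps=\int h\ud\mu_\eps\in(0,1]$. Since $K_\eps$ preserves the integral of $h$, we get $pc_\eps=c_\delta$. So $\tilde\nu_\eps=\mu_\eps/c_\eps$ and $\Lambda_\eps=I_\eps/c_\eps$ satisfy
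\begin{align}
\tilde\nu_\eps&=K_\eps\tilde\nu_\delta,\label{c1}\\
\Lambda_\eps(g)&=\Lambda_\delta(g)+\int_{|y|<\eps}\E_y\Big[\int_0^{H_0\wedge H_\eps}g(X(t))\ud t\Big]\tilde\nu_\delta(\mathrm dy).\label{c2}
\end{align}

\textbf{Step 3. The data.} By \eqref{c1}, there is a measure $m$ on $G^\dagger\setminus\{v\}$ that agrees with $\tilde\nu_\eps$ on $\{|y|>\eps\}$ for every $\eps$. Also by \eqref{c1}, the numbers $b_e(\eps)=\eps\tilde\nu_\eps(\{y_{e,\eps}\})$ satisfy
\[
b_e(\eps)=b_e(\delta)+\int_{e\cap\{\delta<|y|\le\eps\}}|y|\,m(\mathrm dy).
\]
With $\beta_e=a_e\lim_{\delta\to0}b_e(\delta)$ we obtain $\tilde\nu_\eps=\nu_\eps$. The identity $\int h\ud\tilde\nu_\eps=1$ becomes
\begin{equation}\label{norm}
2\sum_e\beta_e/a_e+\int h\ud m=1,
\end{equation}
which implies \eqref{A1}. By \eqref{c2}, $\alpha:=\Lambda_\eps(\one_{\{v\}})$ does not depend on $\eps$. Thus \eqref{data} holds with $q_\eps=c_\eps$.

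Next take $g=\one_{\{|y|\ge\delta\}}$ in \eqref{c2}. Then $\Lambda_\delta(g)=0$, and $\E_y(H_0\wedge H_\eps)\le\eps|y|$. Hence $\Lambda_\eps(g)\le\frac\eps2\int h\ud\tilde\nu_\delta=\frac\eps2$. Letting $\delta\to0$ gives $\Lambda_\eps(\one_{G\setminus\{v\}})\le\frac\eps2$, and \eqref{off} follows.

If other data satisfy \eqref{data}, scale them so that \eqref{norm} holds. Integrating $h$ shows that $q_\eps=c_\eps$. So they have the same $\alpha$ and the same $\nu_\eps$, and therefore the same $m$ and $\beta$.

\textbf{Step 4. Condition \eqref{A2}.} Suppose that $\alpha=0$, $\beta=0$ and $m$ is finite. Then $\E_vH_\eps\le\eps/2$, so $H_\eps\downarrow0$ and $X(H_\eps)\to v$ a.s. On the other hand, the total mass $1/c_\eps$ of $\nu_\eps$ is at most that of $m$. By \eqref{norm}, $m(|y|>r)>0$ for some $r>0$. For $\eps<r$, the probability $\Pb_v(|X(H_\eps)|>r)=c_\eps m(|y|>r)$ is then bounded away from $0$, a contradiction.
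\end{proof}

\subsection{A local boundary value problem}
We keep the notation above, and let $(\alpha,\beta,m)$ be the data of $X$ at $v$.

\begin{lemma}\label{local}
Let $\lam>0$ and $g\in C_b(G)$, let $f$ be bounded and Borel, and let $H=H_{1/2}$. Then
\[
w(y)=\E_y\Big[\int_0^H\e^{-\lam t}g(X(t))\ud t+\e^{-\lam H}f(X(H))\Big]
\]
is the only bounded function such that
\begin{itemize}
\item[(i)] $w=f$ outside $O(v)$;
\item[(ii)] on each closed arm $[v,y_{e,1/2}]$, $w$ is $C^2$ and $\lam w-\frac12w''=g$;
\item[(iii)] $\alpha[\lam w(v)-g(v)]=\sum_e\beta_e\,\partial_ew(v)+\int[w(y)-w(v)]\,m(\mathrm dy)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a bounded function satisfying (ii), $w''$ is bounded uniformly in $e$. Hence $|w'|\le C/a_e$ on the arm in $e$, and
\begin{equation}\label{lip}
|w(y)-w(v)|\le C(1\wedge|y|).
\end{equation}
In particular, the terms in (iii) converge absolutely.

Our $w$ clearly satisfies (i). It satisfies (ii) by the strong Markov property and the classical formula for Brownian motion on an interval. If $v$ is a trap, then $w(v)=g(v)/\lam$, which is (iii). Otherwise $\E_yH<\infty$, and the Markov property and Fubini's theorem give $w(y)=\E_y[\int_0^H(g-\lam w)(X(t))\ud t+f(X(H))]$. Splitting at $H_\eps$ and using \eqref{data}, we obtain
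\[
\int[w-w(v)]\ud\nu_\eps=q_\eps^{-1}\,\E_v\int_0^{H_\eps}(\lam w-g)(X(t))\ud t .
\]
Let $\eps\to0$. By \eqref{data} and \eqref{off}, the right side tends to $\alpha[\lam w(v)-g(v)]$. By \eqref{nu}, \eqref{lip} and dominated convergence, the left side tends to the right side of (iii).

The difference $z$ of two solutions equals $z(v)\varphi$, where $\varphi=0$ outside $O(v)$ and
\[
\varphi(y)=\frac{\sinh(\sqrt{2\lam}\,a_e(\frac12-|y|))}{\sinh(\sqrt{2\lam}\,a_e/2)}\qquad\text{on the arm in }e.
\]
By (iii), $z(v)\big[\alpha\lam-\sum_e\beta_e\partial_e\varphi(v)+\int(1-\varphi)\ud m\big]=0$. The bracket is positive by \eqref{A2}, so $z=0$.
\end{proof}

\subsection{The resolvent}
Let $R_\lam g(x)=\E_x\int_0^\infty\e^{-\lam t}g(X(t))\ud t$.

\begin{thm}\label{res}
The data of $X$ at the vertices determine its law. For $g\in C_b(G)$, the function $f=R_\lam g$ belongs to $C_b^2(G)$, solves $\lam f-\Delta f=g$, and satisfies \eqref{bc} at every vertex. If $g\ge0$, it is the smallest non-negative function with these properties. If $V$ is finite, there is no explosion and $R_\lam g$ is the only function with these properties.
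\end{thm}

\begin{proof}
For $x\in G$ put
\[
Wg(x)=\E_x\int_0^{\rho_1}\e^{-\lam t}g(X(t))\ud t,\qquad Qf(x)=\E_x[\e^{-\lam\rho_1}f(X(\rho_1))].
\]
These are determined by the data: on the edges by definition, and at the vertices by Lemma \ref{local}. Since $\sup_n\rho_n\ge\zeta$, we have $R_\lam g=\sum_{n\ge0}Q^nWg$. So the data determine $R_\lam$ on $C_b(G)$ and hence, by right-continuity, the law of $X$.

By the strong Markov property, $f=R_\lam g$ solves the differential equation on each edge and coincides with the function $w$ of Lemma \ref{local} at each vertex. The lemma and \eqref{lip} give the stated properties. Conversely, any $f$ with these properties satisfies $f=Wg+Qf$, by uniqueness in Lemma \ref{local} and in the Dirichlet problem on an edge. Thus $f=\sum_{k<n}Q^kWg+Q^nf$, and minimality follows. If $V$ is finite, then $\|Q^2\|\le\max_v\E_v\e^{-\lam\rho_1}<1$. This gives uniqueness and rules out explosion.
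\end{proof}

If $G$ is finite, the differential equation on the infinite edges shows that $R_\lam$ preserves $C_0(G)$. So the domain of the generator in $C_0(G)$ is exactly the set of $f\in C_b^2(G)$ with $f,\Delta f\in C_0(G)$ that satisfy \eqref{bc}. On a finite star, the theorem identifies our processes with those of \cite{BP}.

\section{The time-change equations}\label{s:eq}

Fix admissible data at all vertices. The \emph{drivers} are standard Brownian motions $B_e$, $e\in E$, started at $0$, and Poisson measures $N_v$, $v\in V$, on $(0,\infty)\times(G^\dagger\setminus\{v\})$ with intensities $\mathrm du\,m_v(\mathrm dy)$. They are all independent.

Let $\mathbb T_e=\R/l_e\mathbb Z$ if $l_e<\infty$, and $\mathbb T_e=\R$ otherwise. Let $\pi_e\colon G^\dagger\to\mathbb T_e$ be the coordinate on $e$, extended by $0$ outside $e$. This map is $1$-Lipschitz. Put $s_{v,e}=1$ if $v=e^-$ and $s_{v,e}=-1$ if $v=e^+$, and define
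\[
U_{v,e}(u)=s_{v,e}\beta_{v,e}\,u+\sum_{(u',y)\in N_v,\ u'\le u}\pi_e(y)\ \in\mathbb T_e ,
\]
where the first term is absent unless $e\sim v$. By \eqref{A1}, the series converges absolutely a.s.

A \emph{solution} started at $x$ is defined on an interval with left end $0$. It consists of a c\`adl\`ag path $X$ in $G^\dagger$ with $X(0)=x$, and of continuous non-decreasing \emph{clocks} $T_e$ and $L_v$ that vanish at $0$. For all $e$, $v$ and $t$ we require:
\begin{itemize}
\item[(S1)] $\displaystyle T_e(t)=\int_0^t\one_{\{X(s)\in e\}}\ud s$, \ $\displaystyle\alpha_vL_v(t)=\int_0^t\one_{\{X(s)=v\}}\ud s$, \ and\\ $\displaystyle\int_0^t\one_{\{X(s)\ne v\}}\ud L_v(s)=0$;
\item[(S2)] $\displaystyle\pi_e(X(t))=\pi_e(x)+B_e(T_e(t))+\sum_{v\in V}U_{v,e}(L_v(t))$ in $\mathbb T_e$;
\item[(S3)] $X$ jumps at $t$ if and only if $t$ is the first time that some $L_v$ reaches the first coordinate of an atom $(u,y)$ of $N_v$. In that case $X(t-)=v$ and $X(t)=y$.
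\end{itemize}
A c\`adl\`ag path visits finitely many vertices in $[0,t]$, so the sum in (S2) is finite. Note that a solution which reaches $\dagger$ stays there.

\begin{thm}\label{main}
Let $G$ be any metric graph.
\begin{itemize}
\item[1.] For all admissible data and each $x\in G$, almost surely there is a solution started at $x$ of which every other solution started at $x$ is a restriction.
\item[2.] Its domain is $[0,\eta)$, where $\eta=\sup_n\rho_n$. Put $X=\dagger$ on $[\eta,\infty)$. Then the laws of $X$ form a Brownian motion on $G$ that has the given data. In particular, its resolvent is described by Theorem \ref{res}, and $\eta=\infty$ a.s.\ if $V$ is finite.
\item[3.] Every Brownian motion on $G$ is obtained in this way, from admissible data that are unique up to a positive factor at each vertex.
\end{itemize}
\end{thm}

Two comments may help. First, (S2) is a Skorokhod equation on each edge. Reading it modulo $l_e$ allows the particle to leave an edge at one end and return later at the other. This is why one Brownian motion per edge suffices on graphs with cycles. Second, part 1 is a statement about individual realizations of the drivers, and no filtration is involved in it.

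\section{The case of a star graph}\label{s:star}

\subsection{An explicit formula}
Let $G$ have one vertex $o$ and countably many rays, indexed by $i$. A point $x$ is described by its coordinates $x_i=\pi_i(x)\ge0$. Let $m_i$ be the restriction of $m$ to the $i$th ray. Let $\kappa\in(0,\infty]$ be the first $u$ for which $(u,\dagger)$ is an atom of $N$. We treat the starting point as a jump at $u=0$, and put
\[
U_i(u)=x_i+U_{o,i}(u),\qquad U_i(0-)=0 .
\]
Let $M_i$ and $\tau_i$ be built from $B_i$ as in Section \ref{s:sub}, and define
\[
\sigma_i=\tau_i\circ U_i,\qquad\sigma(u)=\alpha u+\sum_i\sigma_i(u),
\]
with $\tau_i(0-)=\sigma_i(0-)=\sigma(0-)=0$.

\begin{thm}\label{star}
For all admissible data and each $x\in G$, the following holds almost surely. For every $t\ge0$, the conditions
\begin{equation}\label{bal}
\alpha u+\sum_is_i=t,\qquad U_i(u-)\le M_i(s_i)\le U_i(u)\quad\text{for all }i
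\end{equation}
have exactly one non-negative solution $u=L(t)$, $s_i=T_i(t)$. It is given by
\begin{equation}\label{expl}
\begin{aligned}
L(t)&=\inf\{u\colon\sigma(u)>t\},\\
T_i(t)&=\min\{\sigma_i(L(t)),\ \sigma_i(L(t)-)+t-\sigma(L(t)-)\}.
\end{aligned}
\end{equation}
The maximal solution of {\rm(S1)--(S3)} has these clocks, and the coordinates
\begin{equation}\label{X}
X_i(t)=B_i(T_i(t))+U_i(L(t)),
\end{equation}
as long as $L(t)<\kappa$. Afterwards $X=\dagger$ and the clocks are frozen.
\end{thm}

By Theorem \ref{main}, \eqref{X} therefore represents every Brownian motion on the star. Under \eqref{nd} each $U_i$ is strictly increasing, and the inequalities in \eqref{bal} say that $U_i^{-1}(M_i(s_i))=u$. For $\alpha=0$ we then recover \eqref{bp1} and \eqref{bp2}. Formula \eqref{expl} is modelled on those in \cite{BZZ} and \cite[Section 10]{BP}.

\subsection{Almost sure properties of the drivers}
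For use in Section \ref{s:gen}, fix numbers $a_i\in(0,1]$ such that
\begin{equation}\label{wt}
\sum_i\Big(\frac{\beta_i}{a_i}+\int1\wedge\frac y{a_i}\,m_i(\mathrm dy)\Big)<\infty .
\end{equation}
By \eqref{A1}, $a_i=1$ is one choice.

\begin{lemma}\label{gen}
Almost surely the following hold.
\begin{itemize}
\item[(a)] If $U_i$ jumps at $u\ge0$, then $\tau_i$ is continuous at $U_i(u-)$ and at $U_i(u)$. For all $u$ we have $\sigma_i(u-)=\tau_i(U_i(u-)-)$.
\item[(b)] The function $\sigma$ is finite, strictly increasing and unbounded. Each $\sigma_i$ is the sum of its jumps.
\item[(c)] No two of the $\sigma_i$ jump at the same point, and none jumps at $\kappa$.
\item[(d)] For all $u$ and $\eps>0$, only finitely many $i$ satisfy
\[
U_i(u)+\max_{s\le\sigma_i(u)}B_i(s)\ge\eps a_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The $U_i-x_i$ are subordinators built from disjoint parts of $N$. So they, the $B_i$ and $\kappa$ are all independent.

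(a) Consider the set formed by $0$ and by the values of $U_i$ just before and at its jumps. It is countable and independent of $\tau_i$, so $\tau_i$ is continuous at its points. The formula for $\sigma_i(u-)$ is immediate if $U_i$ is strictly increasing. Otherwise $U_i$ is a step function, all its values lie in this set, and the formula follows again.

(b), (c) The processes $\sigma_i-\sigma_i(0)$ are independent subordinators with exponents
\[
\psi_i(\lam)=\beta_i\sqrt{2\lam}+\int(1-\e^{-\sqrt{2\lam}\,y})\,m_i(\mathrm dy)=o(\lam).
\]
The exponent $\alpha\lam+\sum_i\psi_i(\lam)$ of $\sigma-\sigma(0)$ is finite by \eqref{A1} and unbounded by \eqref{A2}. At most one $\sigma_i(0)$ is non-zero. Both claims now follow from Section \ref{s:sub}.

(d) By monotonicity it suffices to fix $u$ and $\eps$. Given $U_i$, the inequality says that a Brownian motion started at $U_i(u)$ reaches $\eps a_i$ before $0$. If $x_i=0$, its probability is thus
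\[
\E\Big[1\wedge\frac{U_i(u)}{\eps a_i}\Big]\le u\Big(\frac{\beta_i}{\eps a_i}+\int1\wedge\frac y{\eps a_i}\,m_i(\mathrm dy)\Big).
\]
This is summable by \eqref{wt}, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{star}}
We work on the event of Lemma \ref{gen}.

\textbf{Step 1. The conditions \eqref{bal}.} By (a), the $i$th pair of inequalities is equivalent to $\sigma_i(u-)\le s_i\le\sigma_i(u)$. Summing gives $\sigma(u-)\le t\le\sigma(u)$, which by (b) means that $u=L(t)$. By (c), all but at most one of the intervals $[\sigma_i(u-),\sigma_i(u)]$ are single points. The remaining $s_i$ is fixed by the equation in \eqref{bal}. So \eqref{expl} is the unique solution.

The function $L$ is continuous and non-decreasing. Each $T_i$ is non-decreasing, by \eqref{expl} on intervals where $L$ is constant, and because $T_i(t)\le\sigma_i(L(t))\le\sigma_i(L(t')-)\le T_i(t')$ when $L(t)<L(t')$. Since $\alpha L+\sum_iT_i=t$, each $T_i$ is also continuous.

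\textbf{Step 2. The path.} Define $X_i(t)$ by \eqref{X} for all $t$, and write $u=L(t)$. If $T_i(t)=\sigma_i(u)$, then $X_i(t)=0$. So all coordinates vanish unless $t$ lies in an interval $J=[\sigma(u-),\sigma(u))$ that comes from a jump of exactly one $\sigma_i$. On $J$ the other coordinates vanish, $L$ is constant, and $T_i$ runs through $[\sigma_i(u-),\sigma_i(u))$ at unit speed. There are two cases.
\begin{itemize}
\item $U_i$ jumps at $u$ from $b$ to $c$. By (a), $T_i$ runs from the hitting time of $-b$ by $B_i$ to the hitting time of $-c$. So $X_i$ starts at $c-b$ and is positive on $J$.
\item $U_i$ is continuous at $u$, with value $c$. Then $T_i$ runs from $\tau_i(c-)$ to $\tau_i(c)$. So $X_i$ starts at $0$ and is positive inside $J$.
\end{itemize}
In particular, $X(t)$ is a point of $G$. Each $X_i$ is c\`adl\`ag, and for $t\le\sigma(u)$ it is bounded by the left side of the inequality in (d). Hence $X$ is a locally uniform limit of c\`adl\`ag paths that use finitely many rays, and is c\`adl\`ag. This remains true if the $i$th ray is stretched by the factor $1/a_i$.

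The jumps of $X_i$ are those of $U_i\circ L$. They occur at the left ends of the intervals of the first kind, where $L$ first reaches $u$, and they lead from $o$ to the position of the corresponding atom. By (c), $L$ first reaches $\kappa$ at the time $\sigma(\kappa)$, and there the path \eqref{X} is continuous and equal to $o$. So, once $X$ is sent to $\dagger$ at that time, (S2) and (S3) hold.

Since $\sigma_i$ is the sum of its jumps, $T_i(t)$ is the time spent on the $i$th ray. Consequently $\alpha L(t)=t-\sum_iT_i(t)$ is the time spent at $o$. Finally, $L$ is constant on the intervals $J$, which cover $\{X\ne o\}$. This proves (S1).

\textbf{Step 3. Uniqueness.} Let $(X',T',L')$ be any solution, and let $t$ be a time before it reaches $\dagger$. By (S1), $\alpha L'(t)+\sum_iT_i'(t)=t$. For $s\le t$, (S2) and $X'_i\ge0$ give $-B_i(T_i'(s))\le U_i(L'(t))$. As $T_i'$ is continuous, $M_i(T_i'(t))\le U_i(L'(t))$.

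Now let $0\le u'<L'(t)$. The measure $\mathrm dL'$ charges $\{s\le t\colon L'(s)>u'\}$, so by (S1) this set contains an $s$ with $X'(s)=o$. Then
\[
M_i(T_i'(t))\ge-B_i(T_i'(s))=U_i(L'(s))\ge U_i(u').
\]
Hence $M_i(T_i'(t))\ge U_i(L'(t)-)$, which is trivial if $L'(t)=0$. So the primed clocks satisfy \eqref{bal}, and by Step 1 they are $L$ and $T_i$. By (S2), $X'(t)=X(t)$. By (S3), $X'$ reaches $\dagger$ exactly when $L'$ reaches $\kappa$. \qed

\section{The general case: proof of Theorem \ref{main}}\label{s:gen}

\subsection{Restarting the drivers}
Let $\omega$ denote the family of drivers, indexed by $j\in E\cup V$, and let $S(t)=(S_j(t))$ be the family of clocks $T_e(t)$, $L_v(t)$. For non-negative $s=(s_j)$, the \emph{shifted drivers} $\Theta_s\omega$ are the processes $B_e(s_e+\cdot)-B_e(s_e)$ and the restrictions of $N_v$ to $u>s_v$, translated by $-s_v$. Three facts follow directly from (S1)--(S3).
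\begin{itemize}
\item[(R1)] A path with clocks is a solution if and only if its part on $[0,t]$ is a solution and its shift by $t$ is a solution started at $X(t)$ for the drivers $\Theta_{S(t)}\omega$.
\item[(R2)] Two solutions that agree on $[0,t)$ also agree at $t$, if both are defined there.
\item[(R3)] Being a solution on $[0,t]$ depends on the $j$th driver only up to time $S_j(t)$.
\end{itemize}
Let $F\subset E\cup V$ be finite and $s\in(0,\infty)^F$. We say that $\omega$ and $\omega'$ \emph{agree up to $s$} if their $j$th drivers coincide up to time $s_j$ for $j\in F$, and at all times for $j\notin F$. Let $\mathcal G_s$ be the completed $\sigma$-field generated by these parts of the drivers. We write $S<s$ if $S_j<s_j$ for all $j\in F$.

The next lemma is a form of the strong Markov property at multi-parameter stopping points; compare \cite{Ku,Ma,BZZ}.

\begin{lemma}\label{restart}
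Let $A$ be an event and let $S=(S_j)$ be non-negative random variables that are finite on $A$. Suppose there is an event $\Omega'$ of probability one with the following property. For all $F$ and $s$, if $\omega,\omega'\in\Omega'$ agree up to $s$ and $\omega\in A\cap\{S<s\}$, then $\omega'\in A\cap\{S<s\}$. Then $A\cap\{S<s\}\in\mathcal G_s$, and conditionally on $A$ the drivers $\Theta_S\omega$ have the same law as $\omega$.
\end{lemma}

\begin{proof}
The first claim follows from Fubini's theorem, because the drivers after $s$ are independent of $\mathcal G_s$. Fix $F$ and put $S^n_j=2^{-n}(\lfloor2^nS_j\rfloor+1)$ for $j\in F$. Then $A\cap\{S^n=s\}\in\mathcal G_s$.

Let $\Phi$ be a bounded continuous function of finitely many variables $B_e(t)$ and $N_v((0,u]\times D)$, with $e,v\in F$ and $m_v(D)<\infty$. Summing over the possible values $s$ of $S^n$ gives $\E[\Phi(\Theta_{S^n}\omega);A]=\Pb(A)\,\E\Phi$. Since $S^n\downarrow S$, right-continuity gives the same identity for $S$. Such functions, with $F$ arbitrary, determine the law of the drivers.
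\end{proof}

\subsection{A single stage}

\begin{lemma}\label{one}
There is an event $\Omega_*$ of probability one on which, for every $x\in G^\dagger$, there is a solution started at $x$ and defined on $[0,\rho_1]\cap[0,\infty)$. Every other solution started at $x$ agrees with it wherever both are defined.
\end{lemma}

\begin{proof}
For $x=\dagger$ the solution is constant. Let $x\in e$. By (S1), up to the exit from $e$ any solution has $T_e(t)=t$, and all its other clocks vanish. By (S3) it is continuous up to and including the exit time. So (S2) forces $X(t)=x+B_e(t)$ until an end of $e$ is hit, and this path is indeed a solution.

Let $x=v$. Form a star with one infinite ray for each $e\sim v$, and identify $O(v)$ with a part of it, preserving true distances from the center. Equip it with the Brownian motions $s_{v,e}B_e$ and the coefficients $\alpha_v$, $\beta_{v,e}$. Its Poisson measure is obtained from $N_v$ by moving to $\dagger$ all atoms that lie outside $O(v)$. These data are admissible, and by \eqref{A1} they satisfy \eqref{wt} with the numbers $a_e$.

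Let $X^*$ be the solution of Theorem \ref{star} started at the center, and let $\rho_1$ be the time at which it leaves $O(v)$. Put $X=X^*$ on $[0,\rho_1]$, except that if $X^*(\rho_1)=\dagger$, then $X(\rho_1)$ is the original position of the atom that caused the killing. Use the clocks of $X^*$, and let all other clocks vanish. By Step 2 in the proof of Theorem \ref{star}, $X$ is c\`adl\`ag for $d$. It satisfies (S1)--(S3) on $G$: for $e\sim v$, equation (S2) is \eqref{X} multiplied by $s_{v,e}$ and reduced modulo $l_e$.

Let $X'$ be any solution started at $v$. Before it leaves $O(v)$, only $L'_v$ and the $T'_e$ with $e\sim v$ can grow. For $e\sim v$, (S2) says that the two sides of \eqref{X}, written for the primed solution, are congruent modulo $l_e$. By (S3) they have the same jumps. Their difference is thus continuous, has values in a discrete set and vanishes at $0$, so it is zero. Hence $X'$ solves the equations on the star, and agrees with $X^*$ until it leaves $O(v)$. By (R2) it agrees with $X$ at the exit time too, and this time is therefore $\rho_1$.

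We have used only countably many almost sure properties: Theorem \ref{star} at each vertex, and the unboundedness of each $B_e$ in both directions. They define $\Omega_*$.
\end{proof}

\subsection{Existence and uniqueness}
Fix $x$. We build the solution stage by stage, applying Lemma \ref{one} at time $\rho_n<\infty$ to the point $X(\rho_n)$ and the drivers $\Theta_{S(\rho_n)}\omega$. This is possible if these drivers belong to $\Omega_*$. Let $\Omega_n$ be the event that the first $n$ stages can be built in this way, or that an earlier stage lasts forever. By (R1), on $\Omega_n$ we have a solution up to $\rho_n$, and every other solution agrees with it wherever both are defined.

Clearly $\Pb(\Omega_1)=1$. Suppose that $\Pb(\Omega_n)=1$. Let $\omega,\omega'\in\Omega_n$ agree up to $s$, and let $\rho_n<\infty$ and $S(\rho_n)<s$ for $\omega$. By (R3), the solution for $\omega$ on $[0,\rho_n]$ is also a solution for $\omega'$. The stages are read off the path, so $\rho_n$ and $S(\rho_n)$ are the same for $\omega'$ as for $\omega$. Lemma \ref{restart}, with $A=\{\rho_n<\infty\}$, now gives $\Pb(\Omega_{n+1})=1$.

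On $\bigcap_n\Omega_n$ we obtain a solution on $[0,\eta)$, where $\eta=\sup_n\rho_n$. Every other solution agrees with it there. By Lemma \ref{stages}, no solution is defined at $\eta$ if $\eta<\infty$. This proves part 1. The construction shows that the solution, and the event on which it was built, are jointly measurable in $(x,\omega)$.

\subsection{The strong Markov property}
With $X=\dagger$ from $\eta$ on, the path lies in $\mathcal D$. It is a Brownian motion up to the first exit from an edge, by Lemma \ref{one}. Let $(\mathcal F_t)$ be the natural filtration on $\mathcal D$, let $\xi$ be an $(\mathcal F_{t+})$-stopping time, and let $\Gamma\in\mathcal F_{\xi+}$. Put $A=\{X\in\Gamma,\ \xi<\zeta\}$.

Suppose that $\omega,\omega'\in\bigcap_n\Omega_n$ agree up to $s$, and that $\omega\in A\cap\{S(\xi)<s\}$. Since $F$ is finite and the clocks are continuous, there is $t\in(\xi,\zeta)$ with $S(t)<s$. By (R3) and part 1, the solutions for $\omega$ and $\omega'$ coincide on $[0,t]$. Since $\Gamma\cap\{\xi<r\}\in\mathcal F_t$ for all $r\le t$, it follows that $\xi$ is the same for $\omega'$ and that $\omega'\in A\cap\{S(\xi)<s\}$.

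By Lemma \ref{restart}, on $\{\xi<\zeta\}$ the drivers $\Theta_{S(\xi)}\omega$ have the original law and are independent of $\mathcal F_{\xi+}$. By (R1), $X(\xi+\cdot)$ is a solution for these drivers, started at $X(\xi)$, and it cannot be extended. By part 1 and Fubini's theorem it is a.s.\ their maximal solution. So its conditional law given $\mathcal F_{\xi+}$ is $\Pb_{X(\xi)}$. The property passes to the augmented filtration in the usual way. Thus $X$ is a Brownian motion on $G$.

\subsection{Identification of the data}
Start at a vertex $v$, and use the notation of Section \ref{s:an}. If $\beta=0$ and $m=0$, then $v$ is a trap, as required. Otherwise Theorem \ref{star} shows that $v$ is not a trap. Let $H=H_\eps$ with $\eps<\frac12$. Then $\E_vH<\infty$ by Proposition \ref{exit}.

By (R3) and part 1, $S(H)$ satisfies the hypothesis of Lemma \ref{restart} with $A=\{H<\infty\}$. Take for $F$ a single index. We see that $T_e(H)$ is a stopping time of a filtration for which $B_e$ is a Brownian motion. Likewise, $L(H)$ is a stopping time of a filtration for which $N$ is a Poisson measure.

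The atoms of $N$ used before time $H$ lie in $\{|y|<\eps\}$. Hence, for Borel sets $D\subset\{|y|>\eps\}$ and for $e\sim v$,
\begin{align*}
\one_{\{X(H)\in D\}}&=N((0,L(H)]\times D),\\
\eps a_e\one_{\{X(H)=y_{e,\eps}\}}&=s_{v,e}B_e(T_e(H))+\beta_eL(H)+a_e\int_{(0,L(H)]\times(e\cap\{|y|\le\eps\})}|y|\ud N .
\end{align*}
The second identity is \eqref{X} at time $H$ if $|X(H)|=\eps$, and its left limit at $H$ if $|X(H)|>\eps$.

Since $T_e(H)\le H$ is integrable, $\E_vB_e(T_e(H))=0$ by Wald's identity. Put $q=\E_vL(H)$. Taking expectations and using the compensation formula for $N$, we get $\Pb_v(X(H)\in\cdot\,)=q\nu_\eps$. As $\nu_\eps\ne0$, this forces $0<q<\infty$. By (S1), the mean time spent at $v$ before $H$ is $q\alpha$. So \eqref{data} holds, and part 2 is proved.

Finally, any Brownian motion on $G$ has admissible data, unique up to factors, by Proposition \ref{exit}. By Theorem \ref{res} it has the same law as the process built from these data. This proves part 3. \qed

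\section{The length metric}\label{s:len}

If $\inf_{e\sim v}l_e>0$ for every $v$, then $d$ and $d_0$ define the same topology, and Theorem \ref{main} may be read in the length metric. One might hope that it can be read in this way on all graphs. In fact it can be on no other graph.

\begin{proposition}\label{sharp}
Suppose that $d_0$ separates points and that $\inf_{e\sim v}l_e=0$ for some $v$. Then there are admissible data for which {\rm(S1)--(S3)} has two $d_0$-c\`adl\`ag solutions started at $v$ with different laws.
\end{proposition}

\begin{proof}
The far ends of short edges at $v$ provide distinct vertices $v_1,v_2,\dots$, different from $v$, with $d_0(v_n,v)\to0$. Take $\alpha=1$ and $\beta=0$ at all vertices. Let $m_{v_n}=2^n\delta_{v_{n-1}}$ for $n\ge2$, and let all other jump measures vanish. Then all $U_{v',e}$ vanish, so (S2) holds for any path in $V$ with $T_e=0$. One solution is $X\equiv v$, with $L_v(t)=t$.

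For the other, let $\xi_n$ be the first coordinate of the first atom of $N_{v_n}$, $n\ge2$. Since $\E\xi_n=2^{-n}$, the times $t_n=\sum_{k>n}\xi_k$ are finite and decrease to $0$. Put $X(0)=v$, $X=v_n$ on $[t_n,t_{n-1})$ for $n\ge2$, and $X=v_1$ on $[t_1,\infty)$. Let the clocks be the occupation times. This path is $d_0$-c\`adl\`ag and satisfies (S1)--(S3).
\end{proof}

\section{Synopsis}\label{s:syn}

On the analytic side, the exit laws of small balls determine admissible data at each vertex of a countable metric graph. These data determine the Brownian motion, whose resolvent is the minimal solution of the Feller--Wentzell problem.

On the stochastic side, every admissible choice of data is realized by the pathwise unique solution of (S1)--(S3). On a star this solution is given by \eqref{bal}--\eqref{X}, for any countable number of rays and without assumption \eqref{nd}.

Three matters lie outside this paper. We do not continue the processes beyond explosion. We do not classify the processes that are c\`adl\`ag only in the length metric; by Proposition \ref{sharp}, equations (S1)--(S3) do not determine them. Nor do we treat stars with a continuum of rays, for which see \cite{To} in the sticky case.

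\end{document}
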